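\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The halfline eigenvalue bound from one test function]
{The sharp eigenvalue bound for complex potentials on the halfline
from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the Frank--Laptev--Seiringer bound for Dirichlet Schr\"odinger
operators on the halfline, and its sharpness, from a single integration by
parts. Neither the Birman--Schwinger principle nor a resolvent is used.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note gives a short proof of the sharp bound on eigenvalues of
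$-\partial^2-V$ on the halfline when $V$ is complex. The idea is to test the
eigenvalue equation with the eigenfunction of a point interaction, placed where
the given eigenfunction has its largest modulus.

Let us recall the background. For real $V$ on the whole line, negative
eigenvalues obey $|\lambda|^{1/2}\leq\frac12\int|V|$, an inequality which
Keller \cite{K} credits to Spruch. Abramov, Aslanyan and Davies \cite{AAD}
extended it to complex $V$ and $\lambda\in\C\setminus[0,\infty)$. Frank, Laptev
and Seiringer \cite{FLS} discovered that a Dirichlet condition makes the best
constant depend on the argument of $\lambda$, through the function
$$
g(a):=\sup_{y\geq0}\left|e^{iay}-e^{-y}\right|,\qquad a\in\R\,.
$$

Throughout, $V$ is a finite complex Borel measure on $(0,\infty)$ with total
variation $\|V\|$. This covers integrable functions, for which
$\|V\|=\int_0^\infty|V(x)|\dd x$, and point interactions $c\delta_b$. As in
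\cite{FLS}, the Dirichlet operator $-\partial^2-V$ is defined by its quadratic
form. Thus $\lambda$ is an eigenvalue precisely when some
$0\not\equiv\psi\in H^1_0(0,\infty)$ satisfies
\begin{equation}\label{eq:weak}
\int_0^\infty(\psi'\phi'-\lambda\psi\phi)\dd x=\int_0^\infty\psi\phi\dd V
\qquad\text{for all }\phi\in H^1_0(0,\infty)\,.
\end{equation}
(We have absorbed the usual complex conjugation into $\phi$.) Functions in
$H^1_0(0,\infty)$ are continuous and vanish at $0$ and at infinity.

\begin{theorem}[Frank--Laptev--Seiringer]\label{main}
If $\lambda=|\lambda|e^{i\theta}\neq0$, $0<\theta<2\pi$, is an eigenvalue of the
Dirichlet operator $-\partial^2-V$ in $L^2(0,\infty)$, then
\begin{equation}\label{eq:main}
|\lambda|^{1/2}\leq\frac12\,g(\cot(\theta/2))\,\|V\|\,.
\end{equation}
The constant is optimal for each $\theta$. More precisely, let $m>0$.
\begin{enumerate}
\item[(a)] If $\theta\neq\pi$, there are $b>0$ and $c\in\C$ with $|c|=m$ such
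that $(m^2/4)\,g(\cot(\theta/2))^2e^{i\theta}$ is the only eigenvalue of
$-\partial^2-c\delta_b$.
\item[(b)] If $\theta=\pi$, then \eqref{eq:main} is always strict, but each
$\lambda\in(-m^2/4,0)$ is the only eigenvalue of $-\partial^2-m\delta_b$ for
some $b>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{FLS} assertion (a) is stated for $\theta=\pi$ as well.
Part (b) shows that this value has to be excepted. The reason is that the
supremum $g(0)=1$ is not attained.
\end{remark}

The proof in \cite{FLS}, like the one in \cite{AAD}, factorizes $V$, applies
the Birman--Schwinger principle and estimates the norm of the resulting
integral operator on $L^2$. The closest earlier method we know is that of Frank
and Simon \cite[Proposition 3.1]{FS}. They dispense with the Birman--Schwinger
operator by applying the free resolvent, as a map from a Banach space to its
dual, to $V\psi$. A related argument in $L^1$ appears in \cite{BST}. Since
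$V\psi$ need not lie in $L^2$, this route requires one to extend the resolvent
to $L^1$ or to measures, to identify its kernel, and to check that the extension
recovers $\psi$.

Here nothing is inverted and no operator is estimated. The bound follows by
inserting one function into the definition \eqref{eq:weak}, and the same
function is the eigenfunction in (a) and (b). Functions and measures are
treated at once. The ingredients themselves are not new. Up to a factor, the
test function is the Green's function with a fixed pole, and its pointwise bound
is the one found in \cite{FLS}, where the optimal potentials also appear.
Evaluating a solution at its maximum is familiar from the proof of Lyapunov's
inequality usually attributed to Nehari \cite{N}.

That the optimal potentials have no \emph{further} eigenvalue is stated in
\cite{FLS} without an argument. We supply one by means of the next lemma. It is
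needed only for the word `only' in (a) and (b), and plays no role in the bound or
in its sharpness.

\begin{lemma}\label{one}
If $b>0$ and $|\im(cb)|<\pi$, then the Dirichlet operator
$-\partial^2-c\delta_b$ has at most one eigenvalue.
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\lambda=-k^2$ with
$k=|\lambda|^{1/2}(\sin(\theta/2)-i\cos(\theta/2))$, so that $\re k>0$. The
substitution $y=2t\re k$ shows that
$$
G:=g(\cot(\theta/2))=\sup_{t\geq0}\left|1-e^{-2kt}\right|.
$$
For $b>0$ let
$$
u_b(x):=e^{-k|x-b|}-e^{-k(x+b)}=e^{-k|x-b|}\left(1-e^{-2k\min\{x,b\}}\right).
$$
By the second expression, $u_b\in H_0^1(0,\infty)$ and $|u_b|\leq G$. By the
first, $u_b''=k^2u_b$ away from $b$ and $u_b'(b-)-u_b'(b+)=2k$. An integration
by parts therefore gives
\begin{equation}\label{eq:parts}
\int_0^\infty(u_b'\phi'-\lambda u_b\phi)\dd x=2k\,\phi(b)
\qquad\text{for all }\phi\in H_0^1(0,\infty)\,.
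\end{equation}

\emph{The bound.} Let $\psi$ be an eigenfunction. Taking $\phi=u_b$ in
\eqref{eq:weak} and $\phi=\psi$ in \eqref{eq:parts}, we get
\begin{equation}\label{eq:key}
2k\,\psi(b)=\int_0^\infty\psi\,u_b\dd V\,.
\end{equation}
Choose $b$ where $|\psi|$ is maximal and divide by $\psi(b)$. Then
$2|k|\leq\|u_b\|_\infty\|V\|\leq G\|V\|$, which is \eqref{eq:main}.

\emph{Sharpness.} Identity \eqref{eq:parts} says that $u_b$ is an eigenfunction
of $-\partial^2-c\delta_b$ with eigenvalue $\lambda$, where
\begin{equation}\label{eq:c}
c=\frac{2k}{u_b(b)}=\frac{2k}{1-e^{-2kb}}\,.
\end{equation}
If $\theta\neq\pi$, take $|k|=mG/2$ and put $T=\pi/(2|\im k|)$. At $t=T$ the
quantity $|1-e^{-2kt}|$ equals $1+e^{-2T\re k}$, and for $t>T$ it is smaller by
the triangle inequality. Hence its supremum $G$ exceeds $1$ and is attained at
some $b\in(0,T]$. For this $b$ we have $|c|=m$, as required in (a).

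If $\theta=\pi$, then $k>0$ and $\|u_b\|_\infty=1-e^{-2kb}<1=G$, so the bound
obtained above is strict. For $k<m/2$ we can solve $1-e^{-2kb}=2k/m$ for $b>0$,
and then $c=m$, as required in (b).

\emph{No other eigenvalue.} We check the hypothesis of Lemma \ref{one}. In (b)
the number $cb$ is real. In (a) write $2kb=p+iq$ and $w=1-e^{-2kb}$, so that
$p>0$, $0<|q|\leq\pi$ and $|w|=G>1$. By \eqref{eq:c},
$$
G^2\im(cb)=\im\big((p+iq)\overline w\big)
=q\left(\re w-pe^{-p}\,\frac{\sin q}{q}\right).
$$
The last bracket is the difference of two numbers in $[0,G]$. Thus
$|\im(cb)|\leq\pi/G<\pi$.
\end{proof}

\begin{remark}
Since $|u_b(x)|<G$ for $x\neq b$, \eqref{eq:key} also shows that equality in
\eqref{eq:main} forces $V$ to be a single point interaction. On the whole line,
the test function $e^{-k|x-b|}$ gives the bound of \cite{AAD} in the same way.
\end{remark}

\begin{proof}[Proof of Lemma \ref{one}]
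Let $\psi$ satisfy \eqref{eq:weak} with $V=c\delta_b$. If $\lambda\geq0$, then
$\psi$ vanishes on $[b,\infty)$, because $-\psi''=\lambda\psi$ has no non-zero
square integrable solution there. The right side of \eqref{eq:weak} is then
zero, so $\psi$ solves this equation on the entire halfline and $\psi\equiv0$.

Hence any eigenvalue has the form $-k^2$ with $\re k>0$. Identity \eqref{eq:key}
holds at every point $x>0$ and reads $2k\psi(x)=c\,\psi(b)u_x(b)$. It follows
that $\psi(b)\neq0$ and, taking $x=b$, that $z=2kb$ is a zero of the entire
function
$$
E(z):=1-\beta\,\frac{1-e^{-z}}{z}\,,\qquad\beta:=cb\,.
$$
We show that $E$ has at most one zero with $\re z>0$. We use the argument
principle, as is customary for characteristic equations of delay equations; see,
e.g., \cite{M}.

Suppose that $t\in\R$ and $E(2it)=1-r$ with $r\geq1$. Then
$$
\beta=r\,\frac{t}{\sin t}\,e^{it}\,,
$$
where $t/\sin t$ is read as $1$ at $t=0$. Imaginary parts give $\im\beta=rt$, so
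$|t|<\pi$. Therefore $t/\sin t>0$, and $t$ is the principal argument of $\beta$.
Consequently $E(2it)\in(-\infty,0]$ for at most one $t$.

Now assume that $E$ has two zeros with $\re z>0$. The case $r=1$ above shows
that a zero on the imaginary axis can occur only if $\re\beta=t\cot t$ with
$t=\im\beta$. We may exclude this by adding a small real number to $\beta$,
since the two zeros persist by Hurwitz's theorem. Consider the boundary of the
half-disc $\{\re z>0,\ |z|<R\}$ with $R>2|\beta|$. On the circular part,
$|E-1|\leq2|\beta|/R<1$. So along the whole boundary $E$ does not vanish and is
negative at no more than one point. Its winding number about the origin is
therefore at most $1$, and the half-disc contains at most one zero. For large
$R$ this is a contradiction.
\end{proof}

\end{document}
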